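\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\sech}{sech}
\newcommand{\claim}[2]{\medskip\noindent{\bf Claim~#1:} {\it #2}\par\smallskip}
\allowdisplaybreaks

\title[Periods of Delaunay solutions]{The periods of Delaunay solutions to the critical fractional Hartree equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all periods of Delaunay solutions to the critical fractional Hartree equation, for every $n\geqslant2$, $s\in(0,1)$ and Riesz exponent $\alpha\in(0,n)$. A solution with least period $T$ exists if and only if $T$ exceeds the bifurcation period $T_*$ of the homogeneous solution. Every necksize is attained, and constants minimize the associated quotient exactly when $T\leqslant T_*$. The solution is unique for $T$ close to $T_*$, and unique among single-peaked solutions for large $T$. The proofs rest on a sharp concavity estimate and on a sharp contraction inequality for logarithmic derivatives under Riesz kernels on the cylinder.
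\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf Motivation.}
Let $n\geqslant2$, $s\in(0,1)$ and $\alpha\in(0,n)$. We consider positive solutions of the conformally invariant equation
\begin{equation}\label{P}\tag{$\mathcal P_{n,s,\alpha}$}
(-\Delta)^su=\big(|x|^{\alpha-n}*u^{p}\big)u^{p-1}\quad{\rm in}\quad\R^n\setminus\{0\},\qquad p=\frac{n+\alpha}{n-2s}.
\end{equation}
A Delaunay solution is one for which $|x|^{(n-2s)/2}u$ is a nonconstant periodic function of $\ln|x|$. Andrade, Feng, Piccione and Yang \cite[Theorem~1.2]{AFPY} constructed such solutions for all sufficiently large periods, under the condition
\[
\alpha>\alpha_*=\max\left\{0,\frac{n(1-6s)+8s^2}{2n-1-2s}\right\}.
\]
They asked whether this condition can be dropped, whether small periods occur, and whether the period determines the solution. We answer the first two questions completely, and address the third at both ends of the range of periods.

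\medskip
\noindent{\bf Setting and notation.}
For $0<a<b$, let $k_{a,b}$ be the function on $\R$ with Fourier transform
\begin{equation}\label{symbol}
\widehat k_{a,b}(\xi)=\int_\R k_{a,b}(t)e^{-i\xi t}\ud t=\frac{\Gamma(\frac b2)^2}{\Gamma(\frac a2)^2}\,\frac{|\Gamma(\frac{a+i\xi}2)|^2}{|\Gamma(\frac{b+i\xi}2)|^2}.
\end{equation}
Put $(a_1,b_1)=(\frac n2-s,\frac n2+s)$ and $(a_2,b_2)=(\frac{n-\alpha}2,\frac{n+\alpha}2)$, and let $G=k_{a_1,b_1}$ and $K=k_{a_2,b_2}$. Criticality of $p$ means that
\begin{equation}\label{weights}
pa_1=b_2\quad{\rm and}\quad a_2+(p-1)a_1=b_1.
\end{equation}
Let $\mathbf c|x|^{-a_1}$ be the homogeneous solution of \eqref{P}. For periodic $v>0$, the function $u=\mathbf c|x|^{-a_1}v(\ln|x|)$ is a $\cC^{1,1}_{\rm loc}$ solution of \eqref{P} if and only if
\begin{equation}\label{S}
v=G*f,\qquad f=wv^{p-1},\qquad w=K*v^p;
\end{equation}
see \S\ref{sec:formulation}. A {\it profile} is a positive continuous periodic solution $v$ of \eqref{S}, and its {\it necksize} is $\min v$. A $T$-periodic profile is {\it single-peaked} if it is even and $v'<0$ on $(0,T/2)$.

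The linearization of \eqref{S} at $v\equiv1$ has the multiplier
\[
\Phi(\omega)=\widehat G(\omega)\big(p-1+p\widehat K(\omega)\big),
\]
which decreases strictly from $2p-1$ to $0$ on $[0,\infty)$. We define $\omega_*>0$ and $T_*$ by
\[
\Phi(\omega_*)=1,\qquad T_*=2\pi/\omega_*.
\]

\medskip
\noindent{\bf Main results.}
The first theorem gives the exact set of periods.

\begin{theorem}[Range of periods]\label{thm:main}
Let $n\geqslant2$, $s\in(0,1)$ and $\alpha\in(0,n)$. Equation \eqref{P} has a Delaunay solution with least period $T$ if and only if $T>T_*$. More precisely:
\begin{enumerate}[label={\rm(\roman*)}]
\item if $0<T\leqslant T_*$, then the only $T$-periodic profile is $v\equiv1$;
\item if $T>T_*$, then there is a smooth single-peaked $T$-periodic profile;
\item the necksizes of single-peaked profiles form the interval $(0,1)$.
\end{enumerate}
\end{theorem}

Part (i) assumes no symmetry, smallness or minimality of the profile. It also determines when constants solve the variational problem of \cite{AFPY}. Up to a constant factor, the quotient used there is
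\[
\mathscr F_T(v)=\frac{T\sum_{j\in\mathbb Z}|v_j|^2/\widehat G(2\pi j/T)}{\big(\int_0^T|v|^p\,K*|v|^p\ud t\big)^{1/p}},\qquad 0\ne v=\sum_j v_je^{2\pi ijt/T}\in H^s(\R/T\mathbb Z;\R).
\]

\begin{theorem}[Sharp inequality]\label{thm:min}
Let $n,s,\alpha$ be as above. For every $T>0$ the infimum of $\mathscr F_T$ is attained, and each minimizer is a multiple of a profile. If $T\leqslant T_*$, then $\mathscr F_T(v)\geqslant T^{1-1/p}$, with equality only for constants. If $T>T_*$, then every minimizer is nonconstant and has least period $T$.
\end{theorem}

Let $M_*>0$ be the constant for which the bubble $M_*\sech^{a_1}t$ solves \eqref{S}.

\begin{theorem}[The ends of the range]\label{thm:ends}
Let $n,s,\alpha$ be as above. There are $T_1,T_2>T_*$ such that:
\begin{enumerate}[label={\rm(\roman*)}]
\item for $T_*<T<T_1$, there is exactly one nonconstant $T$-periodic profile up to translation;
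\item for $T>T_2$, there is exactly one single-peaked $T$-periodic profile, and it tends locally uniformly to $M_*\sech^{a_1}t$ as $T\to\infty$.
\end{enumerate}
Moreover, every profile satisfies $\max v<M_*$, and this bound is sharp.
\end{theorem}

The condition $s<1$ is used only to pass from \eqref{P} to \eqref{S}. For the system \eqref{S}, we prove all three theorems for every $s\in(0,n/2)$.

\medskip
\noindent{\bf Ideas of the proofs.}
The main point is Theorem~\ref{thm:main}(i). We show that convolution with $G$ or $K$ contracts the $L^2$ norm of a logarithmic derivative by the value of its symbol at $\omega_*$. The plan of factoring the kernel and comparing logarithmic derivatives is due to Feng and Yang \cite{FY}, who used it for $s=1$. In that case the differential equation gives direct pointwise control of $v'$ and $v''$.

Here both equations are nonlocal, and we obtain the required control from the inequality $(v^{-1/a_1})''\leqslant v^{-1/a_1}$. For the scalar equation of order $s\geqslant1$, this inequality and the resulting bound on $\max v$ appear in \cite[Lemma~2.2]{ADKRWY}. That proof uses log-concavity of the kernel, which fails for $s<1$. We use instead a concavity property of fractional integrals and the self-decomposability of the kernels. Each factor of the kernel is then treated by a Wirtinger inequality in a time variable adapted to the function.

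Existence follows from a fixed point index computation. In the variational problem, an iteration of Young's inequality replaces the De Giorgi argument that produced $\alpha_*$.

\medskip
\noindent{\bf Related results.}
Caffarelli, Gidas and Spruck \cite{CGS} classified the singular solutions of the Yamabe equation. For the fractional Yamabe equation, the symbol and the bifurcation period were computed in \cite{DG}, and periodic solutions were constructed in \cite{DPGW,JX}. Its singular solutions were recently classified by Jin, Liao and Xiong \cite{JLX} for $s<1$, and in \cite{ADKRWY} for all orders.

For the Hartree equation with $s=1$, Theorem~\ref{thm:main} was proved by Feng and Yang \cite{FY}, who also classified the singular solutions for $\alpha\leqslant2$ and for certain even $\alpha$. Feng, Yang and Zhou \cite{FYZ} extended the result on periods to second order Hartree--Lane--Emden systems and proved uniqueness near $T_*$. For $s<1$, radial symmetry is proved in \cite{AFPY,GJY}. The only earlier result on periodic solutions that we know in this range is the one from \cite{AFPY} quoted above.

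\medskip
\noindent{\bf Open problems.}
One expects every singular solution of \eqref{P} to be homogeneous or Delaunay, with one profile, up to translation, for each least period $T>T_*$. We do not prove that all singular solutions are periodic, and we obtain uniqueness only in the cases covered by Theorem~\ref{thm:ends}.

\medskip
\noindent{\bf Organization.}
In \S\ref{sec:apriori} we derive \eqref{S} and the concavity estimate. In \S\ref{sec:contraction} we prove the contraction inequality. In \S\ref{sec:existence} we study single-peaked profiles and prove the three theorems.

\section{Reformulation and a priori estimates}\label{sec:apriori}

In this section we collect the properties of the kernels and prove a pointwise estimate for all profiles. For a pair $0<a<b$, we write $\sigma=(b-a)/2$.

\subsection{Periodic formulation}\label{sec:formulation}
The following facts are standard; compare \cite[\S2.1]{ADKRWY}.

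\begin{lemma}[Properties of the kernels]\label{lem:kernel}
Let $0<a<b$ and $k=k_{a,b}$.
\begin{enumerate}[label={\rm(\roman*)}]
\item We have $k=\kappa*\check\kappa$, where $\kappa$ is the probability density proportional to $e^{-at}(1-e^{-2t})^{\sigma-1}\mathbf 1_{t>0}$ and $\check\kappa(t)=\kappa(-t)$. Hence $k(t)\leqslant Ce^{-a|t|}$ for $|t|\geqslant1$, and the periodizations of $k$ lie in $L^r$ whenever $0\leqslant1-1/r<\min\{2\sigma,1\}$.
\item We have $\widehat k(\xi)\asymp(1+|\xi|)^{-2\sigma}$, $\widehat k'<0$ on $(0,\infty)$, and
\begin{equation}\label{product}
\widehat k(\xi)=\prod_{j\geqslant0}\frac{1+\xi^2/(b+2j)^2}{1+\xi^2/(a+2j)^2}.
\end{equation}
\item If $\phi\not\equiv0$ is odd, $T$-periodic and nonnegative on $(0,T/2)$, then $k*\phi>0$ on $(0,T/2)$. In particular, convolution with $k$ preserves the class of even $T$-periodic functions that are nonincreasing on $(0,T/2)$.
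\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from the beta integral and Young's inequality, and (ii) from the formulas of Stirling and Weierstrass. Each factor in \eqref{product} is completely monotone in $\xi^2$, so $k$ is a mixture of Gaussians. Its periodization is therefore strictly decreasing on $(0,T/2)$, which gives (iii).
\end{proof}

When $a+b=n$, the operator $(-\Delta)^\sigma$ maps $|x|^{-a+i\xi}$ to $c\,\widehat k_{a,b}(\xi)^{-1}|x|^{-b+i\xi}$, with $c>0$ independent of $\xi$, and the Riesz potential of order $2\sigma$ inverts this map; see \cite{DG} and \cite[\S2.1.2]{ADKRWY}. Comparing Fourier coefficients and using \eqref{weights}, we see that \eqref{P} is equivalent to \eqref{S} for positive periodic $v\in\cC^{1,1}$.

Every profile is smooth. Indeed, if $v\in H^r$ with $r\geqslant0$, then $f\in H^r$ by the product and composition rules in $H^r\cap L^\infty$, and so $v\in H^{r+2s}$. Since $G$ and $K$ are positive with unit mass, a nonconstant profile satisfies $\min v>(\min v)^{2p-1}$ and $\max v<(\max v)^{2p-1}$. Thus
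\begin{equation}\label{cross}
\min v<1<\max v.
\end{equation}
From now on, $0<s<n/2$.

\subsection{A concavity estimate}
For $\lambda>0$, let $\cC_\lambda$ be the set of smooth positive periodic functions $\varphi$, of any period, with
\begin{equation}\label{cone}
\varphi''+\lambda\varphi\geqslant\Big(1+\frac1\lambda\Big)\frac{\varphi'^2}{\varphi}.
\end{equation}
Equivalently, $P=\varphi^{-1/\lambda}$ satisfies $P''\leqslant P$. This holds if and only if $x^{1/2}P(\frac12\ln x)$ is concave on $(0,\infty)$.

\begin{lemma}\label{lem:cone}
Let $\varphi\in\cC_\lambda$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $r>0$ and $\psi\in\cC_\mu$, then $\varphi^r\in\cC_{r\lambda}$ and $\varphi\psi\in\cC_{\lambda+\mu}$.
\item If $\nu$ is a probability measure, then $\nu*\varphi\in\cC_\lambda$. If $\nu$ has full support, then $\nu*\varphi$ satisfies \eqref{cone} strictly at every point.
\item We have $|\varphi'|\leqslant\lambda\varphi$, $-\varphi''\leqslant\lambda\varphi$ and $\varphi(t+\tau)+\varphi(t-\tau)\geqslant2\varphi(t)\sech^\lambda\tau$. If $\varphi'(t)=0$, then $\varphi(t+\tau)\geqslant\varphi(t)\sech^\lambda\tau$.
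\end{enumerate}
\end{lemma}

\begin{proof}
A weighted geometric mean of positive concave functions is concave, which gives (i). For (ii), use $(\nu*\varphi')^2\leqslant(\nu*\varphi)\,(\nu*(\varphi'^2/\varphi))$ and note that \eqref{cone} is strict near a minimum of $\varphi$. Finally, $P''\leqslant P$ gives $0<P(t+\tau)\leqslant P(t)\cosh\tau+P'(t)\sinh\tau$ for all $\tau$. Hence $|P'|\leqslant P$, and the rest of (iii) follows from \eqref{cone} and the convexity of $r\mapsto r^{-\lambda}$.
\end{proof}

\begin{lemma}\label{lem:invariance}
If $\varphi\in\cC_b$, then $k_{a,b}*\varphi\in\cC_a$.
\end{lemma}

\begin{proof}
Let $U(x)=x^{-b/2}\psi(\frac12\ln x)$, with $\psi$ smooth, positive and periodic. The substitution $x+\tau=xe^{2r}$ gives
\begin{equation}\label{EK}
IU(x):=\int_0^\infty\tau^{\sigma-1}U(x+\tau)\ud\tau=Cx^{-a/2}(\check\kappa*\psi)(\tfrac12\ln x).
\end{equation}
We first show that if $\lambda>\sigma$ and $U^{-1/\lambda}$ is concave, then $(IU)^{-1/(\lambda-\sigma)}$ is concave. The hypothesis reads $UU''\geqslant(1+1/\lambda)U'^2$. Put $W=IU$. For $\theta\in\R$, integration by parts gives
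\begin{align*}
\int_0^\infty\tau^{\sigma-1}(1+\theta\tau)U'(x+\tau)\ud\tau&=W'-\theta\sigma W,\\
\int_0^\infty\tau^{\sigma-1}(1+\theta\tau)^2U''(x+\tau)\ud\tau&=W''-2\theta\sigma W'+\theta^2\sigma(\sigma+1)W.
\end{align*}
There are no boundary terms, since $b/2>\sigma>0$. By the Cauchy--Schwarz inequality,
\[
W\big(W''-2\theta\sigma W'+\theta^2\sigma(\sigma+1)W\big)\geqslant(1+1/\lambda)(W'-\theta\sigma W)^2.
\]
At a given point, take $\theta=-W'/((\lambda-\sigma)W)$. This yields $WW''\geqslant(1+\frac1{\lambda-\sigma})W'^2$, as required.

Now take $\psi=\varphi$ and $\lambda=b$. Then $W^{-1/c}$ is concave, where $c=(a+b)/2$. If $V$ is concave, so is $xV(1/x)$. Hence $\widetilde U^{-1/c}$ is concave, where
\[
\widetilde U(x)=x^{-c}W(1/x)=Cx^{-b/2}(\check\kappa*\varphi)(-\tfrac12\ln x).
\]
Since $c-\sigma=a$, a second application shows that $(I\widetilde U)^{-1/a}$ is concave. By \eqref{EK}, $I\widetilde U$ is a multiple of $x^{-a/2}(k_{a,b}*\varphi)(-\frac12\ln x)$, and the lemma follows.
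\end{proof}

\begin{proposition}[Concavity estimate]\label{prop:apriori}
Every profile satisfies $v\in\cC_{a_1}$, $v^p\in\cC_{b_2}$, $f\in\cC_{b_1}$ and $\max v<M_*$.
\end{proposition}

\begin{proof}
Let $a+b=n$ and $k=k_{a,b}$. By \eqref{product},
\[
-\ln\widehat k(\xi)=\int_\R(1-\cos\xi t)\frac{h(|t|)}{|t|}\ud t,\qquad h(t)=\frac{e^{-at}-e^{-bt}}{1-e^{-2t}}=e^{(1-\frac n2)t}\frac{\sinh\sigma t}{\sinh t}.
\]
The quantity $\sigma\coth\sigma t-\coth t$ is negative for $\sigma<1$, and at most $\sigma-1$ for $\sigma\geqslant1$. Since $n\geqslant2$ and $\sigma<n/2$, the function $h$ is strictly decreasing. For $m>1$, the function $J(t)=(h(|t|/m)-h(|t|))/|t|$ is therefore positive and integrable, and
\begin{equation}\label{selfdec}
\widehat k(m\xi)=\widehat\nu(\xi)\widehat k(\xi),\qquad\nu=e^{-\int J}\sum_{j\geqslant0}\frac{J^{*j}}{j!}.
\end{equation}
Here $\nu$ is a probability measure with full support.

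Let $P=v^{-1/a_1}$, and suppose that $\max P''/P=m^2$ with $m>1$. Write $\tilde v(t)=v(t/m)$, and define $\tilde w$ and $\tilde f$ in the same way. Then $\tilde v\in\cC_{a_1}$, with equality in \eqref{cone} at some point. By \eqref{selfdec},
\[
\tilde w=\nu_2*K*\tilde v^p\quad{\rm and}\quad\tilde v=\nu_1*G*\tilde f,
\]
where $\nu_1,\nu_2$ have full support. Lemmas~\ref{lem:cone} and~\ref{lem:invariance} and \eqref{weights} give in turn $\tilde v^p\in\cC_{b_2}$, $\tilde w\in\cC_{a_2}$, $\tilde f\in\cC_{b_1}$ and $G*\tilde f\in\cC_{a_1}$. Thus $\tilde v$ satisfies \eqref{cone} strictly everywhere, a contradiction. Hence $v\in\cC_{a_1}$, and the same chain gives the other inclusions.

The Fourier transform of $\sech^\lambda$ is a multiple of $|\Gamma(\frac{\lambda+i\xi}2)|^2$, so $k_{a,b}*\sech^b$ is a multiple of $\sech^a$. Thus $M_*$ is well defined. If $M=\max v=v(0)$, then $v\geqslant M\sech^{a_1}$, and the two sides are not identical. Inserting this in \eqref{S} at $t=0$ gives $M>(M/M_*)^{2p-1}M_*$, that is, $M<M_*$.
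\end{proof}

\section{A sharp contraction inequality}\label{sec:contraction}

In this section we estimate the effect of the kernels on
\[
\cN(\varphi)=\|\varphi'/\varphi\|_{L^2(0,T)},
\]
where $\varphi$ is positive and $T$-periodic. We first bound $\omega_*$, then treat one factor of \eqref{product}, and finally the whole product.

\subsection{The critical frequency}
Set $\mu_2=6/7$, and $\mu_n=n^2/5$ for $n\geqslant3$. Note that $\mu_n\leqslant\frac3{14}n^2$.

\begin{lemma}\label{lem:frequency}
We have $\omega_*^2<\mu_n$.
\end{lemma}

\begin{proof}
Let $\mu=\mu_n$, $a+b=n$ and $q(\lambda)=\frac{2\mu}{\lambda(\lambda^2+\mu)}$. By \eqref{product},
\[
\ln\frac{a}{b\,\widehat k_{a,b}(\sqrt\mu)}=\int_a^bS(\lambda)\ud\lambda,\qquad S(\lambda)=\sum_{j\geqslant0}q(\lambda+2j)-\frac1\lambda.
\]
With $r=\mu/\lambda^2$, we have $q''=4\lambda^{-3}\big(1-\frac{1-3r}{(1+r)^3}\big)$. This is positive, and it exceeds $2\lambda^{-3}$ when $r\geqslant1/5$. So $S$ is convex on $(0,n)$, and the integral is at least $(b-a)S(n/2)$. For $n=2$,
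\[
S(1)>\tfrac{12}{13}+\tfrac{12}{207}+\tfrac{12}{905}+\tfrac{12}{2443}+\tfrac{12}{5157}-1>0.
\]
For $n\geqslant3$, we have $\frac n2q(\frac n2+2j)\geqslant\frac{8}{r_j(5r_j^2+4)}$ with $r_j=1+4j/3$. The terms $j=0,1,2$ give $\frac n2S(\frac n2)>0.88+0.10+0.03-1>0$. Hence $\widehat k_{a,b}(\sqrt\mu)<a/b$. By \eqref{weights},
\begin{equation}\label{one}
\Phi(\sqrt\mu)<\frac{a_1}{b_1}\Big(p-1+p\frac{a_2}{b_2}\Big)=1,
\end{equation}
which proves the lemma.
\end{proof}

\subsection{One factor}
We use the following form of Wirtinger's inequality.

\begin{lemma}\label{lem:wirtinger}
Let $\psi$ be smooth and $T$-periodic, with $T\leqslant2\pi$. If $\psi(\tau_0)+\psi(\tau_0+T/2)=0$ for some $\tau_0$, then $\int_0^T\psi^2\leqslant\int_0^T\psi'^2$.
\end{lemma}

\begin{proof}
Split $\psi$ into its $T/2$-antiperiodic and $T/2$-periodic parts. They are orthogonal, and so are their derivatives. The first has mean zero, so Wirtinger's inequality applies to it. The second vanishes at $\tau_0$ and $\tau_0+T/2$, so the Dirichlet inequality on that interval applies.
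\end{proof}

For $0<A<B$, define the probability measures $E_A=\frac A2e^{-A|t|}\ud t$ and $F_{A,B}=\frac{A^2}{B^2}\delta_0+(1-\frac{A^2}{B^2})E_A$. Their symbols are
\[
\widehat E_A(\xi)=\frac1{1+\xi^2/A^2}\quad{\rm and}\quad\widehat F_{A,B}(\xi)=\frac{1+\xi^2/B^2}{1+\xi^2/A^2}.
\]

\begin{lemma}[Contraction for one factor]\label{lem:factor}
Let $\varphi$ be smooth, positive, nonconstant and $T$-periodic, let $0<\omega\leqslant2\pi/T$, and put $g=E_A*\varphi$. If
\begin{equation}\label{hyp}
\omega^2\leqslant\tfrac3{14}(A+B)^2\quad{\rm and}\quad-\omega^2g''\leqslant\tfrac35A^2B^2g,
\end{equation}
then $\cN(F_{A,B}*\varphi)<\widehat F_{A,B}(\omega)\,\cN(\varphi)$.
\end{lemma}

\begin{proof}
After rescaling $t$, we may assume that $\omega=1$. Put $\rho=AB$ and $m=(A^2+B^2)/2$. Then $m+\rho\geqslant7/3$ and $m\geqslant\rho$, so $m>1$. Define
\[
\eta=\frac{g'}{\rho g},\qquad z=-\frac{\eta'}\rho,\qquad x=-\frac{g''}{\rho^2g}=z-\eta^2.
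\]
Then $\varphi=g(1+B^2x)$ and $y:=F_{A,B}*\varphi=g(1+A^2x)$. Since $\varphi>0$ and $|g'|<Ag$, both $x$ and $-\eta^2$ take values in $\mathcal I=(-B^{-2},3/5]$. Integrals without limits are taken over one period. We use repeatedly that $\int zH(\eta)=0$ for every continuous $H$.

Set
\[
\gamma=\big(1-\tfrac54\rho^2\big)_+,\qquad\chi(r)=\tfrac76\gamma r^2,\qquad N(r)=\frac{1+A^2r}{1+A^2}+\frac{1+B^2r}{1+B^2}.
\]
Note that $N>0$ on $\mathcal I$.

\claim{1}{We have $\chi\leqslant\frac27N$ on $\mathcal I$, and $\frac76\gamma(1+\frac9{20}m)^2\leqslant m^2-\rho^2$.}

We may assume that $\gamma>0$, so that $\rho^2<4/5$. Then $m>1.43$, $B^2=m+\sqrt{m^2-\rho^2}>2.5$ and $A^2=\rho^2/B^2<0.32$. It follows that $N(-B^{-2})>0.66$ and $N(3/5)>1.5$. Thus $N(r)\geqslant\frac{49}{12}r^2$ at both ends of $\mathcal I$, and hence on $\mathcal I$, because $N$ is affine. This gives the first inequality.

The quotient $(m^2-\rho^2)/(1+\frac9{20}m)^2$ increases with $m$, so it is enough to check the second inequality at $m=7/3-\rho$. There it reads
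\[
\big(1-\tfrac54\rho^2\big)(2.05-0.45\rho)^2\leqslant\tfrac{14}3-4\rho.
\]
Since $(2.05-0.45\rho)^2>2.7$, the left side is at most $4.21-1.84\rho-3\rho^2$. The claim follows, because $3\rho^2-2.16\rho+0.45$ has negative discriminant.

\claim{2}{Let $\Psi$ be a primitive of $\frac{1-\chi(r)}{(1+A^2r)(1+B^2r)}$ on $\mathcal I$. It suffices to prove that}
\begin{equation}\label{goal}
\rho^2\int z\Psi(x)>\int\eta^2\,\frac{1-\gamma x^2}{1-x}.
\end{equation}

Let $V=\frac{\rho x'}{(1+A^2x)(1+B^2x)}-\frac\eta{1-x}$. Differentiating the formulas for $\varphi$ and $y$, we find
\[
X:=\frac{A^2}{\rho(1+A^2)}\frac{\varphi'}\varphi=\frac\eta{1-x}+\frac{1+A^2x}{1+A^2}V,\qquad
Y:=\frac{B^2}{\rho(1+B^2)}\frac{y'}y=\frac\eta{1-x}+\frac{1+B^2x}{1+B^2}V.
\]
The lemma asserts that $\int(X^2-Y^2)>0$. Put $c_0=\frac1{1+A^2}-\frac1{1+B^2}>0$, and evaluate $\chi$ and $N$ at $x$. Completing a square gives
\begin{align*}
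\frac{X^2-Y^2}{2c_0}=\eta V+\frac{(1-x)N}2V^2&\geqslant(1-\chi)\eta V-\frac{\chi^2\eta^2}{2(1-x)N}\\
&=\rho\eta\,(\Psi(x))'-\frac{\eta^2}{1-x}\Big(1-\chi+\frac{\chi^2}{2N}\Big).
\end{align*}
By Claim~1, $\chi-\chi^2/(2N)\geqslant\frac67\chi=\gamma x^2$. An integration by parts proves Claim~2.

\claim{3}{We have}
\begin{equation}\label{left}
\int z\Psi(x)\geqslant\int\frac{z^2}{(1-m\eta^2)(1+mx)}.
\end{equation}

Write $\Psi'(r)=(1+mr)^{-2}+R(r)$, where
\[
R(r)=\frac{r^2\beta(r)}{(1+A^2r)(1+B^2r)},\qquad\beta(r)=\frac{m^2-\rho^2}{(1+mr)^2}-\frac76\gamma.
\]
The function $\beta$ is convex and decreasing on $\mathcal I$, and $\beta(9/20)\geqslant0$ by Claim~1. Hence $R(r)\geqslant0$ for $r\leqslant0$. For $0\leqslant x\leqslant3/5$, Jensen's inequality gives $\int_0^xr^2\beta\ud r\geqslant\frac13x^3\beta(\frac34x)\geqslant0$. The remaining factor of $R$ is positive and decreasing, so $\int_0^xR\ud r\geqslant0$ as well. Since $z=x+\eta^2$, we obtain $z\int_{-\eta^2}^xR\ud r\geqslant0$ whatever the sign of $x$. Now \eqref{left} follows from $\int z\Psi(x)=\int z\,(\Psi(x)-\Psi(-\eta^2))$.

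\claim{4}{With $D=1+\eta^2$, we have}
\begin{equation}\label{right}
\int\eta^2\,\frac{1-\gamma x^2}{1-x}\leqslant\rho^2\int\frac{z^2(1-m\eta^2)}{D^3(1+mx)}+(1-\gamma)\int\frac{\eta^2z^2}{D^2(1-x)}.
\end{equation}

We have $\frac{1-\gamma x^2}{1-x}=\gamma(1+x)+\frac{1-\gamma}{1-x}$, together with
\[
1+x\leqslant\frac1D+z\quad{\rm and}\quad\frac1{1-x}=\frac1D+\frac z{D^2}+\frac{z^2}{D^2(1-x)}.
\]
The terms linear in $z$ integrate to zero against $\eta^2$. It remains to bound $\int\eta^2/D$ by the first term on the right of \eqref{right}. Introduce a new time $\tau$ by
\[
\frac{\mathrm d\tau}{\mathrm dt}=\frac{1+mx}{1-m\eta^2}=1+\frac{mz}{1-m\eta^2}>0.
\]
Then $\int H(\eta)\ud\tau=\int H(\eta)\ud t$ for every continuous $H$. In particular, the period in $\tau$ is again $T$, and $\eta$ has mean zero in $\tau$. So $\eta(\tau_0)+\eta(\tau_0+T/2)=0$ for some $\tau_0$. The same holds for $\psi=\eta/\sqrt D$, which is an odd function of $\eta$. Lemma~\ref{lem:wirtinger} gives
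\[
\int\frac{\eta^2}D\ud t=\int\psi^2\ud\tau\leqslant\int\psi_\tau^2\ud\tau=\int\frac{\rho^2z^2}{D^3}\,\frac{1-m\eta^2}{1+mx}\ud t,
\]
and Claim~4 is proved.

\medskip
We now prove \eqref{goal}. Wherever $\eta\ne0$,
\[
\frac{D^2}{1-m\eta^2}-\frac{1-m\eta^2}D\geqslant\Big(D^2-\frac1D\Big)+m\eta^2\Big(D^2+\frac1D\Big)>(3+2m)\eta^2.
\]
Since $\varphi$ is nonconstant, $\eta z\not\equiv0$. By \eqref{left} and \eqref{right}, the left side of \eqref{goal} minus the right side is strictly larger than
\[
\int\frac{\eta^2z^2}{D^2(1-x)}\left(\rho^2\frac{(3+2m)(1-x)}{1+mx}-(1-\gamma)\right).
\]
As $x\leqslant3/5$ and $m>1$, we have $\frac{(3+2m)(1-x)}{1+mx}\geqslant\frac{6+4m}{5+3m}\geqslant\frac54$. Also $1-\gamma\leqslant\frac54\rho^2$. The last integrand is therefore nonnegative.
\end{proof}

For fixed $\varphi$, $A$ and $\omega\leqslant2\pi/T$, the conditions \eqref{hyp} hold for all large $B$. Letting $B\to\infty$, we obtain
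\begin{equation}\label{exp}
\cN(E_A*\varphi)\leqslant\widehat E_A(\omega)\,\cN(\varphi)\quad{\rm for\ all}\ A>0.
\end{equation}
The inequality is strict for nonconstant $\varphi$, because $E_A=E_B*F_{A,B}$.

\subsection{The full kernel}

\begin{proposition}[Sharp contraction]\label{prop:contraction}
Let $0<a<b$ with $a+b=n$, and let $\varphi\in\cC_b$ be nonconstant and $T$-periodic. If $0<\omega\leqslant2\pi/T$ and $\omega^2\leqslant\mu_n$, then
\[
\cN(k_{a,b}*\varphi)<\widehat k_{a,b}(\omega)\,\cN(\varphi).
\]
\end{proposition}

\begin{proof}
We first treat the rapidly decaying factors.

\claim{1}{If $\max\{2,n/2\}\leqslant c<d$ and $d\geqslant b$, then $\cN(k_{c,d}*\varphi)\leqslant\widehat k_{c,d}(\omega)\cN(\varphi)$.}

Apply the factors $F_{A,B}$ with $(A,B)=(c+2j,d+2j)$ one after another. By Lemma~\ref{lem:cone}, all the functions that arise lie in $\cC_b$. At each step $A+B\geqslant n$ and
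\[
-\omega^2g''/g\leqslant\tfrac14n^2b\leqslant AB^2\leqslant\tfrac12A^2B^2.
\]
So Lemma~\ref{lem:factor} applies. By \eqref{product}, the iterates converge smoothly to $k_{c,d}*\varphi$, which proves the claim.

\medskip
Suppose that $\sigma\geqslant1$, and let $l=\lfloor\sigma\rfloor$. By \eqref{symbol},
\[
k_{a,b}=E_a*E_{a+2}*\dots*E_{a+2l-2}*k_{a+2l,b},
\]
where $k_{b,b}=\delta_0$. Since $a+2l\geqslant\max\{2,n/2\}$, the result follows from Claim~1 and \eqref{exp}.

Suppose from now on that $\sigma<1$. Then $k_{a,b}*\varphi=F_{a,b}*\psi$, where $\psi=k_{a+2,b+2}*\varphi$ is nonconstant and lies in $\cC_b$. Claim~1 applies to $k_{a+2,b+2}$. Put $g=E_a*\psi$. By Lemma~\ref{lem:factor}, it remains to show that
\begin{equation}\label{last}
-\omega^2g''\leqslant\tfrac35a^2b^2g.
\end{equation}

\claim{2}{Inequality \eqref{last} holds for $n\geqslant3$.}

We have $g=E_b*(k_{a,b}*\varphi)\in\cC_a$ by Lemma~\ref{lem:invariance}, so $-g''\leqslant ag$. It is thus enough that $ab^2\geqslant n^2/3$. The function $ab^2=(\frac n2-\sigma)(\frac n2+\sigma)^2$ is concave in $\sigma\in[0,1]$. Its endpoint values $n^3/8$ and $(n-2)(n+2)^2/8$ both exceed $n^2/3$.

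\claim{3}{Inequality \eqref{last} holds for $n=2$.}

Here $0<a<1$ and $b=2-a$. Let $\ell=\pi/\omega$, so that $\ell\geqslant T/2$ and $\ell\geqslant\ell_0:=\pi\sqrt{7/6}>3.39$. Since $-g''=a^2(\psi-g)$, we must show that
\begin{equation}\label{two}
\frac g\psi\Big(1+0.7\,b^2\frac{\ell^2}{\ell_0^2}\Big)\geqslant1.
\end{equation}
The substitution $\zeta=\tanh\tau$ gives
\begin{equation}\label{Ia}
\int_0^r e^{-a\tau}\sech^b\tau\ud\tau=\int_0^{\tanh r}(1+\zeta)^{-a}\ud\zeta\geqslant I_a\tanh r,\qquad I_a:=\int_0^1(1+\zeta)^{-a}\ud\zeta.
\end{equation}
By Jensen's inequality, $I_a\geqslant(3/2)^{-a}\geqslant(1+a/2)^{-1}$ and $I_a\geqslant e^{-(2\ln2-1)a}\geqslant1-0.387a$.

Let $a\geqslant1/2$. Lemma~\ref{lem:cone}(iii) gives $g/\psi\geqslant aI_a$. The concave function $a(1+0.7(2-a)^2)$ exceeds $1+a/2$ at $a=1/2$ and at $a=1$, and \eqref{two} follows.

For $a\leqslant1/2$ we use periodicity. Let $e_r(\tau)=a\cosh(a(r-\tau))/\sinh(ar)$, a probability density on $[0,r]$. Then
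\[
g(t)=\int_0^{T/2}e_{T/2}(\tau)\frac{\psi(t+\tau)+\psi(t-\tau)}2\ud\tau\geqslant\psi(t)\int_0^{T/2}e_{T/2}(\tau)\sech^b\tau\ud\tau.
\]
The tail $\int_\tau^re_r=\cosh a\tau-\coth(ar)\sinh a\tau$ increases with $r$, and $\sech^b$ is decreasing. We may therefore replace $T/2$ by $\ell$ in the last integral. Now
\[
e_\ell(\tau)=(a\coth a\ell-a)\cosh a\tau+ae^{-a\tau}.
\]
Using $\sech^b\geqslant\sech^2$ and \eqref{Ia}, we get
\[
g/\psi\geqslant(a\coth a\ell-a+aI_a)\tanh\ell\geqslant0.997\,(a\coth a\ell-0.387a^2).
\]
The Langevin function $L(r)=\coth r-1/r$ is increasing and concave on $[0,\infty)$, with $L(0)=0$. Hence $L(a\ell)\geqslant2aL(1.695)\geqslant0.959a$, and
\[
g/\psi\geqslant0.997/\ell+0.57a^2.
\]
As $0.7b^2>1$, the resulting lower bound for the left side of \eqref{two} increases with $\ell\geqslant\ell_0$. At $\ell=\ell_0$ it is at least
\[
(0.293+0.57a^2)(3.8-2.8a+0.7a^2)\geqslant1.113-0.821a+1.57a^2>1,
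\]
where we used $a\leqslant1/2$ and $0.821^2<4\cdot1.57\cdot0.113$. This proves Claim~3 and the proposition.
\end{proof}

\section{Existence and uniqueness}\label{sec:existence}

In this section we estimate single-peaked profiles uniformly in the period, and then prove the main results. Constants $c,C>0$ do not depend on the profile or on its period.

\subsection{Single-peaked profiles}
Put $d_\beta(t)=e^{-\beta\operatorname{dist}(t,T\mathbb Z)}$. By Lemma~\ref{lem:kernel}(i), for $T\geqslant T_*$ we have
\begin{equation}\label{conv}
k_{a,b}*d_\beta\leqslant C_\beta\,d_{\min\{a,\beta\}}\qquad(0<\beta\ne a).
\end{equation}

\begin{lemma}[Uniform decay]\label{lem:decay}
Every single-peaked profile of period $T\geqslant T_*$ satisfies $d_{a_1}\leqslant v\leqslant Cd_{a_1}$.
\end{lemma}

\begin{proof}
The lower bound follows from $v(0)>1$ and $|v'|\leqslant a_1v$. By Proposition~\ref{prop:apriori}, the logarithmic derivatives of $f$ and $v^p$ are bounded, so $f\leqslant Cv\leqslant C$ and $w\geqslant cv^p$.

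\claim{1}{We have $v(R)^{2p}\leqslant C/R$ for $1\leqslant R\leqslant T/2$.}

Identify odd $T$-periodic functions with their restrictions to $(0,T/2)$. On this $L^2$ space, let $\mathcal G\phi=G*\phi$ and
\[
\mathcal A\phi=(p-1)\frac fv\,\phi+pv^{p-1}K*(v^{p-1}\phi).
\]
Both operators are symmetric and uniformly bounded, and they preserve positivity by Lemma~\ref{lem:kernel}(iii). Moreover, $\mathcal Av'=f'<0$ and $\mathcal Gf'=v'$. If $\mathcal G\mathcal A\phi=\lambda\phi$ with $\phi\ne0$, then $|\lambda||\phi|\leqslant\mathcal G\mathcal A|\phi|$, and pairing with $-f'$ gives $|\lambda|\leqslant1$. So the compact symmetric operator $\mathcal G^{1/2}\mathcal A\mathcal G^{1/2}$ has norm at most one. Hence
\[
\langle\mathcal A\mathcal Gg,\mathcal Gg\rangle\leqslant\langle\mathcal Gg,g\rangle\quad\text{for all odd }g.
\]
Take $g=f\psi$, where $\psi=\sin(\pi t/R)$ on $[0,R]$ and $\psi=0$ on $[R,T/2]$. The kernels have finite first moments, so the $L^2$ norms of $G*(f\psi)-v\psi$ and $K*(v^p\psi)-w\psi$ are at most $C\|\psi'\|_2\leqslant C\|\psi\|_2/R$. Therefore
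\[
(2p-1)\int fv\psi^2\leqslant\int fv\psi^2+\frac CR\int\psi^2.
\]
Since $fv\geqslant cv(R)^{2p}$ on $[0,R]$, the claim follows.

\claim{2}{We have $f\leqslant Cv^{1+\delta}$ for some $\delta>0$.}

We argue as in \cite[(2.7)]{FY}. If $0<\theta<a_2/a_1$, then $v(t-\tau)^p\leqslant Cv(t)^\theta e^{a_1\theta|\tau|}$, and so $w\leqslant Cv^\theta$. By \eqref{weights}, $\theta+p-1>1$ when $\theta$ is close to $a_2/a_1$. This proves the claim.

\medskip
Choose $\beta<a_1$ with $(1+\delta)\beta>a_1$. The two claims give $f\leqslant\varepsilon v+C_\varepsilon d_\beta$ for every $\varepsilon>0$. By \eqref{conv},
\[
\max(v/d_\beta)\leqslant C_\beta\big(\varepsilon\max(v/d_\beta)+C_\varepsilon\big).
\]
Taking $\varepsilon$ small, we get $v\leqslant Cd_\beta$. Then $f\leqslant Cd_{(1+\delta)\beta}$, and \eqref{conv} gives $v\leqslant Cd_{a_1}$.
\end{proof}

\subsection{Proof of the main theorems}

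\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Suppose that $v$ is a nonconstant profile of period $T\leqslant T_*$. By Proposition~\ref{prop:apriori} and Lemma~\ref{lem:frequency}, we can apply Proposition~\ref{prop:contraction} with $\omega=\omega_*$ to both $f$ and $v^p$. This gives the contradiction
\[
\cN(v)<\widehat G(\omega_*)\cN(f)\leqslant\widehat G(\omega_*)\big((p-1)\cN(v)+\cN(w)\big)\leqslant\Phi(\omega_*)\cN(v)=\cN(v).
\]

(ii) Rescale the period to $2\pi$, and let $\mathcal S_T(v)$ denote the rescaled expression $G*(v^{p-1}K*v^p)$. In the Banach space of continuous even $2\pi$-periodic functions $h$ with $h(0)=0$, let $\mathcal P$ be the cone of those that are nonincreasing on $[0,\pi]$. Define
\[
\mathcal T_T(h)=\ln\frac{\mathcal S_T(e^h)}{\mathcal S_T(e^h)(0)},\qquad v_{T,h}=\big(\mathcal S_T(e^h)(0)\big)^{-\frac1{2p-2}}e^h.
\]
The rescaled kernels depend continuously on $T$ in $L^1$, so $(T,h)\mapsto\mathcal T_T(h)$ is completely continuous for $T$ in compact subsets of $(0,\infty)$. It maps $\mathcal P$ to itself by Lemma~\ref{lem:kernel}(iii). If $h\in\mathcal P$ is a nonzero fixed point, then $v_{T,h}$ is a rescaled profile, and it is single-peaked by the same lemma. Proposition~\ref{prop:apriori} gives $\|h\|_\infty\leqslant a_1T/2$.

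We use the fixed point index in $\mathcal P$; see \cite[\S11 and Lemma~13.1]{Amann}. If the derivative at $0$ has no fixed vector in $\mathcal P\setminus\{0\}$, then $0$ is an isolated fixed point. Its index is $0$ if the derivative has an eigenvector in $\mathcal P$ with eigenvalue larger than one, and it is $1$ otherwise.

The eigenvectors of $\mathcal T_T'(0)$ are $\cos(j\,\cdot)-1$, $j\geqslant1$, with the distinct eigenvalues $\Phi(2\pi j/T)$. Only the first lies in $\mathcal P$. So the index of $0$ is $1$ for $T<T_*$ and $0$ for $T>T_*$. By (i), the total index is $1$ for $T<T_*$. By the a priori bound and homotopy invariance, it is $1$ for every $T$. Hence there is a nonzero fixed point for each $T>T_*$.

(iii) By \eqref{cross}, all necksizes lie in $(0,1)$. Suppose that some $\varepsilon\in(0,1)$ is not attained. Then no fixed point lies on the boundary of the open set $\{(T,h):\min v_{T,h}>\varepsilon\}$, and the argument in (ii) applies inside this set. It gives, for every $T>T_*$, a single-peaked profile with necksize larger than $\varepsilon$. For large $T$ this contradicts Lemma~\ref{lem:decay}.
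\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
On the circle, $H^s$ embeds compactly in $L^{n/a_1}$, since $a_1/n>1/2-s$. By Lemma~\ref{lem:kernel}(i) and Young's inequality, convolution with $K$ maps $L^{n/b_2}$ to its dual $L^{n/a_2}$. The denominator of $\mathscr F_T$ is thus continuous on $L^{n/a_1}$, and a minimizer $v$ exists.

Write $v=\kappa*\phi$, where $G=\kappa*\check\kappa$. The numerator is then $\|\phi\|_2^2$. Comparison with $\kappa*|\phi|$ shows that $\phi$, and hence $v$, has one sign. So a multiple of $v$ is a nonnegative solution of \eqref{S} in $L^{n/a_1}$.

We show that this solution is bounded. Fix $\varepsilon>0$ with $2s/n+\varepsilon<\min\{2s,1\}$, and suppose that $v\in L^{n/(\theta a_1)}$ with $0<\theta\leqslant1$. The inequalities of Young and H\"older, together with \eqref{weights}, give
\[
v^p\in L^{n/(\theta b_2)},\qquad w\in L^{n/(\theta a_2)},\qquad f\in L^{n/(\theta b_1)}.
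\]
Hence $v=G*f\in L^r$ with $1/r=(\theta a_1/n-\varepsilon)_+$. After finitely many steps, $v\in L^\infty$. Then $v$ is continuous and positive, so it is a profile.

For $T\leqslant T_*$, Theorem~\ref{thm:main}(i) shows that $v$ is constant, and $\mathscr F_T(1)=T^{1-1/p}$. For $T>T_*$, put $\omega=2\pi/T$. Then $\Phi(\omega)>1$ and
\[
\frac{\mathscr F_T(1+\delta\cos\omega t)}{\mathscr F_T(1)}=1+\frac{1-\Phi(\omega)}{2\widehat G(\omega)}\delta^2+\mathrm o(\delta^2),
\]
so $v$ is nonconstant. If $v$ had period $T/j$ with $j\geqslant2$, then $\mathscr F_T(v(\cdot/j))<\mathscr F_T(v)$, because $\widehat G$ and $\widehat K$ are strictly decreasing; compare \cite{FYZ}. So the least period is $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ends}]
(i) Rescale the period to $2\pi$. By \eqref{cross} and Proposition~\ref{prop:apriori}, profiles with periods near $T_*$ are uniformly bounded above and away from zero. They are then bounded in every $H^r$, by the argument in \S\ref{sec:formulation}. By Theorem~\ref{thm:main}(i), they converge to $1$ in $H^1$ as $T\to T_*$.

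The equation $v=\mathcal S_T(v)$ is real analytic near $(T_*,1)$ in $\R\times H^1$, and it commutes with translations and reflections. The kernel of its linearization is spanned by $\cos$ and $\sin$. By the Lyapunov--Schmidt reduction, a nearby solution is determined by $T$ and its projection on this kernel. It is therefore a translate of an even solution whose first cosine coefficient $\delta$ is nonnegative.

Since $\Phi'(\omega_*)\ne0$, the analytic version of the Crandall--Rabinowitz theorem \cite[Chapter~8]{BT} applies. It shows that the nearby nonconstant even solutions form an analytic curve $(T(\delta),v_\delta)$, with $T(0)=T_*$. By Theorem~\ref{thm:main}(i), $T(\delta)>T_*$ for small $\delta>0$. Being analytic, $T(\delta)$ is strictly increasing for small $\delta>0$, and (i) follows.

(ii) Let $v_j$ be single-peaked profiles whose periods tend to infinity. By Lemma~\ref{lem:decay} and $|v_j'|\leqslant a_1v_j$, a subsequence converges locally uniformly to an even solution $v_\infty\asymp e^{-a_1|t|}$ of \eqref{S}. The corresponding $u$ is comparable to $(1+|x|)^{-2a_1}$ and extends to a positive continuous solution of the integral form of \eqref{P} on $\R^n$. Dai, Liu and Qin \cite{DLQ} proved, for $0<s<n/2$ and $0<\alpha<n$, that such a solution is a multiple of $(\lambda^2+|x-x_0|^2)^{-a_1}$. Since $u$ is radial and $v_\infty$ is even, $v_\infty=M_*\sech^{a_1}$. With Proposition~\ref{prop:apriori}, this also proves the last assertion of the theorem.

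Suppose that $\tilde v_j\ne v_j$ is a second single-peaked profile with the same period. Put
\[
\delta_j=\max\frac{|\tilde v_j-v_j|}{d_{a_1}},\qquad\phi_j=\frac{\tilde v_j-v_j}{\delta_j},\qquad g_j=\frac{\tilde f_j-f_j}{\delta_j}.
\]
By Lemma~\ref{lem:decay}, \eqref{conv} and \eqref{weights}, we have $|g_j|\leqslant Cd_{b_1}$. So the functions $\phi_j=G*g_j$ are equicontinuous. A subsequence converges locally uniformly to $v_\infty h$, where $h$ is bounded and even, and
\[
h=\mathcal M_1\big((p-1)h+p\mathcal M_2h\big),\qquad\mathcal M_ih=\frac{k_{a_i,b_i}*(h\sech^{b_i})}{k_{a_i,b_i}*\sech^{b_i}}.
\]
Regard $h$ as a zonal function on $\mathbb S^n$, with height $\tanh t$. Under stereographic projection, $\mathcal M_i$ becomes the normalized operator with kernel $|\zeta-\zeta'|^{-2a_i}$. By the Funk--Hecke formula \cite{Beckner}, its eigenvalue on harmonics of degree $l$ is $\prod_{r=0}^{l-1}\frac{a_i+r}{b_i+r}$. The eigenvalues of $\mathcal M_1(p-1+p\mathcal M_2)$ thus decrease strictly in $l$, and the one with $l=1$ equals $1$ by the identity in \eqref{one}. Hence $h$ is a multiple of $\tanh t$. Since $h$ is even, $h=0$.

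It follows that $g_j\to0$ locally uniformly. As $|g_j|\leqslant Cd_{b_1}$ and $a_1<n/2<b_1$, we get $|g_j|\leqslant\mathrm o(1)d_{n/2}$. Then \eqref{conv} gives $|\phi_j|\leqslant\mathrm o(1)d_{a_1}$, which contradicts the choice of $\delta_j$.
\end{proof}

\end{document}
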